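\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\He}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\aut}{\mathfrak{aut}}

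\begin{document}

\title[Isometry Groups of K\"ahler Gradient Ricci Solitons]{The Dimensions of Isometry Groups of K\"ahler Gradient Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all integers which occur as the dimension of the isometry group of an irreducible non-trivial complete K\"ahler gradient Ricci soliton of complex dimension $n$. The largest is known to be $n^2$. For $n\geq 3$ the next one is $n^2-2n+4$, and we characterize the solitons for which the dimension exceeds $(n-1)^2+1$. There are corollaries for each cohomogeneity and for automorphism groups of reducible solitons. The proof rests on the fact that a large principal isotropy algebra contains full unitary factors.
\end{abstract}
\maketitle

\section{Introduction}

Self-similar solutions of Hamilton's Ricci flow serve as models for its singularities. The main class consists of the gradient Ricci solitons (GRS), that is, Riemannian manifolds $(M,g)$ with a function $f$ and a constant $\lambda$ satisfying
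\begin{equation}\label{grs}
\Rc+\He f=\lambda g.
\end{equation}
The cases $\lambda>0$, $\lambda=0$ and $\lambda<0$ are named shrinking, steady and expanding. All our manifolds are connected. We call a GRS \emph{irreducible} if its universal cover is de Rham irreducible, and \emph{non-trivial} if some de Rham factor of that cover is not Einstein. For a K\"ahler GRS $(M,g,J,f)$, we write $n$ for the complex dimension and $d(M)$ for the dimension of the isometry group.

Petersen and Wylie \cite{PW} proved that a non-trivial GRS is never homogeneous. For an irreducible non-trivial complete K\"ahler GRS, Tran \cite{Tran} proved that $d(M)\leq n^2$, with equality exactly for metrics of Calabi type over a complex space form. His argument applies Tanno's theorem on almost contact metric manifolds \cite{Tanno} to level sets; a Riemannian counterpart is in \cite{DT}. Recently Dung, Searle and Tran \cite{DST} showed that $d(M)\geq n^2-1$ forces cohomogeneity one, with a Sasakian model for the orbits, and that $d(M)\neq3$ when $n=2$. See also \cite{Tran2} for steady surfaces.

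Gaps in the dimensions of transformation groups are a classical subject \cite{Mann}. In complex geometry they have been studied for proper holomorphic actions \cite{Isaev,IK} and for Reinhardt domains \cite{GIK}. Here we find all the gaps for solitons.

\begin{definition}\label{defA}
For $m\geq0$, let $\A(m)$ be the set of integers
\[
p_1(p_1+2)+\dots+p_r(p_r+2)+e,
\]
where $r\geq0$, $p_i\geq1$, $v:=m-\sum p_i\geq0$, and either $0\leq e\leq v$ or $(v,e)\in\{(2,5),(3,10)\}$.
\end{definition}

\begin{theorem}\label{main}
Let $n\geq2$. An integer $d$ is the dimension of the isometry group of an irreducible non-trivial complete K\"ahler GRS of complex dimension $n$ if and only if
\[
d-1\in\A(n-1).
\]
Each such $d$ is attained by a simply connected expanding soliton.
\end{theorem}

No assumption is made on the curvature, on $\lambda$, or on $\pi_1(M)$. The first cases are as follows.
\[
\begin{array}{c|l}
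n&\text{possible values of }d(M)\\ \hline
2&1,\ 2,\ 4\\
3&1,\dots,7,\ 9\\
4&1,\dots,12,\ 16\\
5&1,\dots,17,\ 19,\ 25\\
6&1,\dots,22,\ 24,\ 25,\ 26,\ 28,\ 36
\end{array}
\]
For $n\geq5$ the four largest values are $n^2$, $n^2-2n+4$, $n^2-2n+2$ and $n^2-2n+1$. The value $n^2-1$ never occurs.

The solitons at the top of the list come from a construction going back to Calabi, in the generality of \cite{HS}. It was applied to solitons in \cite{Koiso,Cao,FIK,DW}, among other works.

\smallskip
\noindent\textbf{An Ansatz:} \emph{Let $(N,\omega_0)$ be a K\"ahler manifold of complex dimension $n-1$, and $\Omega$ a closed real $(1,1)$-form with constant eigenvalues relative to $\omega_0$. Let $I$ be an open interval such that $\omega_s=\omega_0+s\Omega$ is the K\"ahler form of a metric $g_s$ for each $s\in I$. Let $P\to N$ be a principal $\R$-bundle or circle bundle, with generator $\zeta$ and a connection form $\eta$ satisfying $d\eta=\Omega$. Given $\alpha:I\to\R^+$ and a constant $B\neq0$, define on $I\times P$}
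\begin{equation}\label{ansatz}
g=\frac{ds^2}{\alpha(s)}+\alpha(s)\,\eta\otimes\eta+g_s,\qquad \omega=\omega_0+d(s\eta),\qquad f=Bs.
\end{equation}

Below, $\mathbb N^m$ stands for any simply connected complex space form of complex dimension $m$. The other models are recalled in Section \ref{models}.

\begin{theorem}\label{class}
Let $(M,g,J,f)$ be an irreducible non-trivial complete K\"ahler GRS with $n\geq2$. Then $d(M)>(n-1)^2+1$ if and only if, after adding a constant to $f$, the dense open set $\{\nabla f\neq0\}$ is given by \eqref{ansatz} with one of the following data.
\begin{enumerate}[label=(\roman*)]
\item $N=\mathbb N^{n-1}$ and $\Omega\in\R\omega_0$. Then $d(M)=n^2$.
\item $n\geq3$, $N=\mathbb N^{n-2}\times\mathbb N^1$, $\Omega$ is a linear combination of the K\"ahler forms of the factors, and the data are not of type (i). Then $d(M)=n^2-2n+4$.
\item $n=4$, $N$ is the quadric $\mathbb Q^3$ or its non-compact dual, and $\Omega\in\R\omega_0$. Then $d(M)=11$.
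\item $n=3$, $N$ is the Siegel--Jacobi plane, and $\Omega$ is invariant. Then $d(M)=6$.
\end{enumerate}
If moreover $\lambda\geq0$, then $N$ is compact.
\end{theorem}

\begin{remark}
Case (i) is the equality case of \cite{Tran}. The solitons of Dancer and Wang \cite{DW} on line bundles over $\mathbb{CP}^{n-2}\times\mathbb{CP}^1$ show that case (ii) occurs for each sign of $\lambda$. Case (iv) occurs only for expanders. Thus the list in Theorem \ref{main} can shrink if one prescribes $\lambda>0$ or $\lambda=0$; we do not determine these sublists.
\end{remark}

The threshold in Theorem \ref{class} is the exact one for forcing cohomogeneity one.

\begin{corollary}\label{coh}
Suppose that the isometry group of an irreducible non-trivial complete K\"ahler GRS, $n\geq2$, has cohomogeneity $c$. Then $d(M)\leq(n-k)^2$ if $c=2k+1$, and $d(M)\leq(n-k)^2+1$ if $c=2k$. These bounds are attained for every $1\leq c\leq2n-1$.
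\end{corollary}

For reducible solitons we consider, as in \cite{Tran}, the automorphisms, that is, the holomorphic isometries.

\begin{corollary}\label{red}
The automorphism group of a simply connected non-trivial complete K\"ahler GRS, irreducible or not, has dimension in $1+\A(n-1)$.
\end{corollary}

Simple connectivity is needed here, as the product of the cigar with a flat torus shows.

Section \ref{prelim} contains preliminaries, and Section \ref{coho} treats cohomogeneity one. Section \ref{hidden} is the core of the paper. There we show that the principal isotropy algebra is a sum of full unitary algebras and a small remainder, and we exclude one borderline configuration. Section \ref{proofs} constructs the examples and proves the results above. The appendix contains our conventions and two algebraic lemmas.

\section{Preliminaries}\label{prelim}

\subsection{Gradient Ricci Solitons}
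From now on, the word \emph{soliton} means an irreducible non-trivial complete K\"ahler GRS with $n\geq2$. The field $K=J\nabla f$ is a non-zero holomorphic Killing field, and the scalar curvature $\Sc$ satisfies
\begin{equation}\label{ids}
\Sc+|\nabla f|^2-2\lambda f=\text{constant},\qquad \Delta_f\Sc=2\lambda\Sc-2|\Rc|^2.
\end{equation}
If $\lambda=0$, then $\Sc\geq0$ by \cite{Zhang}. In that case \eqref{ids} shows that $\Sc$ and $|\nabla f|$ are bounded and that $\Sc$ is not constant.

The metric of a GRS is real analytic \cite{Kot}. By Nomizu's theorem \cite{Nomizu}, a Killing field on a connected open subset of a simply connected analytic Riemannian manifold extends uniquely to the whole manifold. Hence no open subset of a soliton carries a non-zero parallel vector field. The zero set of a non-zero Killing field has codimension at least two, so its complement is connected. In particular
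\[
M^\circ=\{\nabla f\neq0\}
\]
is connected and dense. Applying Nomizu's theorem on small balls, we see that every Killing field on $M^\circ$ extends to $M$.

The next facts are known \cite{PW,Tran}.

\begin{lemma}\label{basic}
Every Killing field $X$ on a soliton is holomorphic and commutes with $\nabla f$ and $K$. The function $Xf$ is constant, and it is zero if $\lambda\neq0$. The isometry group has no open orbit.
\end{lemma}
\begin{proof}
Holomorphicity is Lichnerowicz's theorem \cite{Lich} for irreducible K\"ahler manifolds with $\Rc\not\equiv0$. By \eqref{grs}, $\He(Xf)=0$. So $\nabla(Xf)=[X,\nabla f]$ is parallel, hence zero. Applying $X$ to the first identity in \eqref{ids} gives $\lambda Xf=0$. If there were an open orbit, $M$ would be homogeneous and $\Sc$ constant. Then $\lambda\neq0$, so $f$ would be constant.
\end{proof}

\subsection{Group Actions}
Our reference is \cite{AB}. For a complete K\"ahler manifold $M$, let $G$ be the identity component of the automorphism group, and let $\fg=\aut(M)$ be the algebra of holomorphic Killing fields. On a soliton, $d(M)=\dim\fg$. The map $X\mapsto(\nabla X)_x$ identifies the isotropy algebra $\fg_x$ with a subalgebra of $\fu(T_xM)$.

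We write $\fh=\fg_x$ for a point $x$ on a principal orbit. This algebra annihilates the normal space of the orbit, so
\begin{equation}\label{tangent}
\fh(T_xM)\subset T_x(G\cdot x).
\end{equation}
On a soliton we take $x\in M^\circ$, and $\fh$ also annihilates $\nabla f$ and $K$. In cohomogeneity one, the isotropy group of a non-principal point is transitive on the unit sphere of the normal space.

If $W$ is a complex subspace of a Hermitian space, we extend elements of $\fu(W)$ by zero on $W^\perp$, and write $J_W$ for multiplication by $i$ on $W$. Dimensions of such subspaces are complex dimensions. A subalgebra is called \emph{standard} if it is $\su(W)$ or, for some quaternionic structure on $W$, the compact symplectic algebra $\fsp(W)$, where $\dim W\geq2$.

\begin{lemma}\label{cohbound}
The inequalities in Corollary \ref{coh} hold.
\end{lemma}
\begin{proof}
The subspace annihilated by $\fh$ is complex. It contains the normal space and the tangent vector $K$, so its complex dimension is at least $k+1$. Hence $d(M)\leq2n-c+(n-k-1)^2$.
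\end{proof}

\subsection{Model Spaces}\label{models}
We have $\dim\aut(\mathbb N^p)=p(p+2)$. The quadric $\mathbb Q^3=SO(5)/(SO(3)\times SO(2))$ and its dual have automorphism groups of dimension $10$.

The \emph{Siegel--Jacobi plane} is $\{(z,w)\in\C^2:y=\operatorname{Im}z>0\}=(SL_2(\R)\ltimes\R^2)/SO(2)$; see \cite{Molitor} and its references. Write $w=u_1z+u_2$ with $u_1,u_2$ real. The invariant metrics are
\[
C_1\frac{|dz|^2}{y^2}+C_2\frac{|z\,du_1+du_2|^2}{y},\qquad C_1,C_2>0.
\]
They are K\"ahler, with Ricci eigenvalues $-3/(2C_1)$ and $0$. They are irreducible: a splitting would follow the Ricci eigenspaces, but the Killing field $\partial_{u_2}$ lies in $\ker\Rc$ and has length depending on $z$. The isotropy group preserves the two eigenspaces. If it were two-dimensional it would contain $-\mathrm{Id}$, and the metric would be irreducible symmetric, hence Einstein. Therefore $\dim\aut=5$.

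\section{Cohomogeneity One Ansatz}\label{coho}

For data as in \eqref{ansatz}, let $\rho_0$ be the Ricci form of $\omega_0$, and define the polynomial $\beta(s)=\omega_s^{n-1}/\omega_0^{n-1}$. Let $\fa$ be the algebra of holomorphic vector fields on $N$ preserving $\omega_0$ and $\Omega$. We write $X^H$ for a horizontal lift.

\begin{lemma}\label{calc}
\begin{enumerate}[label=(\roman*)]
\item The K\"ahler structure \eqref{ansatz} satisfies \eqref{grs} if and only if, for some constant $\kappa$,
\begin{equation}\label{ode}
\rho_0=\lambda\omega_0+\kappa\Omega,\qquad \frac{(\alpha\beta)'}{\beta}-B\alpha+2\lambda s=2\kappa.
\end{equation}
\item If $N$ is simply connected, each $X\in\fa$ lifts to a Killing field $X^H+u\zeta$, where $du=-\iota_X\Omega$.
\item If $X$ is parallel for $g_0$ and $\iota_X\Omega=0$, then $X^H$ is parallel.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $d^cs=\alpha\eta$ and $\rho=\rho_0-\frac12dd^c\log(\alpha\beta)$. Therefore
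\[
\rho+\tfrac12dd^cf-\lambda\omega=\rho_0-\lambda\omega_0-d\Big[\Big(\frac{(\alpha\beta)'}{2\beta}-\frac{B\alpha}{2}+\lambda s\Big)\eta\Big].
\]
Considering first the $ds\wedge\eta$ component gives (i). The field in (ii) preserves $s$, $\eta$ and $g_s$. In (iii), $X^H$ is Killing for the same reason, and its dual one-form is the pullback of the closed form $g_0(X,\cdot)$.
\end{proof}

\begin{proposition}\label{structure}
Suppose that $G$ acts on a soliton with cohomogeneity one and preserves $f$. Then $M^\circ=I\times P$ for a principal orbit $P$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item For the universal cover $\tilde P$, the metric on $I\times\tilde P$ is given by \eqref{ansatz} over a simply connected $N$. The universal cover $\tilde G$ is transitive on $N$, and $\fg/\R K$ is a subalgebra of $\fa$ with isotropy algebra $\fh$.
\item If $\pi_1(P)$ acts trivially on $N$, then $M^\circ$ itself is given by \eqref{ansatz} over $N$, and $\fg/\R K=\fa$.
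\item The hypothesis of (ii) holds if $(N,\omega_0)$ is symmetric and $\Omega$ is parallel.
\end{enumerate}
\end{proposition}
\begin{proof}
At a point of $M^\circ$ the isotropy group fixes the normal vector $\nabla f$, so the orbit is principal. The function $f$ has no critical point on the connected one-manifold $M^\circ/G$, and so identifies it with an open interval $I$. We may assume $0\in I$. The flow of $\nabla f/|\nabla f|^2$ gives $M^\circ=I\times P$.

(i) Put $s=f$, $\alpha=|\nabla f|^2$ and $\eta=g(K,\cdot)/\alpha$. Then $\eta=d^ct$, where $dt=ds/\alpha$. The fields $\nabla f$ and $K$ are holomorphic, and their derivatives of $t$ are constant, so they preserve $\eta$. By Cartan's formula, both lie in the kernel of the closed $(1,1)$-form $\Omega=d\eta$. They also lie in the kernel of $\omega_0=\omega-d(s\eta)$. This gives \eqref{ansatz} locally, with $B=1$ and $\zeta=K$.

To form the global quotient, we use a standard argument; compare \cite{Chu}. On $\tilde P$ the closed forms $\iota_X\omega$, $X\in\fg$, are exact. Their primitives define a map $\tilde P\to\fg^*$ whose differential has kernel $\R K$. So the $K$-orbits are closed. Hence the connected subgroup $L\subset\tilde G$ with Lie algebra $\fh\oplus\R K$, which is the identity component of the stabilizer of a $K$-orbit, is closed. Take $N=\tilde G/L$. If $X\in\fg$ induces zero on $N$, then $X=uK$ along $P$ with $du=-\iota_X\Omega=0$, so $X\in\R K$.

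(ii) A deck transformation which is trivial on $N$ preserves $\eta$, so it belongs to the flow of $K$. Thus $P\to N$ is a principal bundle. By Lemma \ref{calc}(ii), each element of $\fa$ lifts to a Killing field on $M^\circ$, which extends to $M$.

(iii) A deck transformation induces a holomorphic isometry $\delta$ of $N$ commuting with $\tilde G$. Write $N=N_0\times N_+\times N_-$, with factors of Euclidean, compact and non-compact type. On each factor $\delta$ commutes with a transitive group, so it has constant displacement. On $N_+$ it has a fixed point by the holomorphic Lefschetz formula, so it is the identity. By \cite{Wolf}, it is the identity on $N_-$ and the translation by a vector $b$ on $N_0$.

Let $X\in\fg$ induce $\bar X$ on $N$. The function $u=\eta(X)$ descends to $N$, is $\delta$-invariant, and satisfies $du=-\iota_{\bar X}\Omega$. Since $\bar X$ commutes with $\delta$, it is parallel along the lines in the direction $b$. So $du(b)$ is constant along these lines, and must vanish by $\delta$-invariance. By transitivity, $\iota_b\Omega=0$. Lemma \ref{calc}(iii) and irreducibility give $b=0$.
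\end{proof}

When $\lambda=0$, the potential is not a priori invariant. The next lemma helps with this case.

\begin{lemma}\label{singular}
If $G$ acts on a steady soliton with cohomogeneity one, then some orbit has codimension at least two.
\end{lemma}
\begin{proof}
Suppose that all orbits are hypersurfaces. Let $\gamma:\R\to M$ be a unit speed geodesic normal to them; it meets every orbit. Let $L$ be the shape operator, $a=g(\nabla f,\gamma')$, and $\xi=\tr L-a$. The Riccati equation and \eqref{grs} give
\[
\xi'=-|L|^2\leq-\frac{(\xi+a)^2}{2n-1}.
\]
Choose $C>0$ with $|a|\leq C$. Since $\xi$ does not blow up in finite time, $|\xi|\leq C$. By \eqref{ids}, the function $w=-(\Sc\circ\gamma)'$ satisfies
\[
w'+\xi w=2|\Rc|^2\geq\Sc^2/n.
\]
As $\Sc$ is not constant, we may reparametrize so that $w(0)>0$. With $\Xi(t)=\int_0^t\xi$, the function $e^\Xi w$ is non-decreasing. Since $\Sc$ is bounded, $\int_0^\infty e^{-\Xi}<\infty$. Since $\xi$ is non-increasing, this forces $\xi>0$ on $\R$.

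If $w(t_0)<0$ for some $t_0<0$, then $w\leq w(t_0)$ on $(-\infty,t_0]$, and $\Sc$ is unbounded. So $w\geq0$ and $\Sc\geq\Sc(\gamma(0))>0$ on $(-\infty,0]$. There we obtain $w'+Cw\geq\epsilon$ for some $\epsilon>0$. Integrating from $-\infty$ gives $w\geq\epsilon/C$, which again makes $\Sc$ unbounded.
\end{proof}

\section{Hidden Symmetry}\label{hidden}

It is a familiar fact that an $SU(p)$-invariant K\"ahler metric on $\C^p$, $p\geq2$, is $U(p)$-invariant. We need a version which holds globally on manifolds that are not simply connected.

\begin{proposition}\label{saturate}
Let $M$ be a complete real analytic K\"ahler manifold. If $\fg_x$ contains a standard subalgebra $\fs=\su(W)$ or $\fsp(W)$, then it contains $\fu(W)$.
\end{proposition}
\begin{proof}
Lift $\fs$ to the universal cover $\tilde M$. It generates a compact group fixing a lift of $x$. By Cartan's linearization theorem, this group acts linearly in holomorphic coordinates $(w,z)\in W\oplus W^\perp$. By averaging, there is an invariant local potential, $\omega=dd^c\phi$. The group is transitive on the spheres of $W$, so $\phi$ depends only on $|w|^2$ and $z$. Hence each $A\in\fu(W)$ defines a local holomorphic Killing field $X_A$, which extends to $\tilde M$. We must show that it descends to $M$.

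Identify $\fu(W)^*$ with the Hermitian matrices. The local moment map $A\mapsto d^c\phi(X_A)$ has the form
\[
\mu=\psi\,ww^*,\qquad\psi>0.
\]
Since $\tilde M$ is simply connected, $\mu$ extends to an analytic moment map on $\tilde M$. By analyticity, it is equivariant and has rank at most one everywhere.

\textit{Claim:} $\mu\geq0$ on $\tilde M$.

The function $u=\tr\mu$ is a Hamiltonian of the non-zero Killing field $Y=X_{J_W}$, so $\{du\neq0\}$ is connected and dense. If $u$ changed sign, then $\{u=0,\ du\neq0\}$ would be a non-empty hypersurface. On it $\mu=0$, by the rank condition. So along this hypersurface every $X_A$ is a multiple of $Y$, and the orbits of $\fs$ have dimension at most one. A compact simple group has no one-dimensional orbits. Thus the fields of $\fs$ vanish on a hypersurface, which is impossible. This proves the claim.

The restriction $\mu|_\fs$ is invariant under deck transformations, because $\fs=[\fs,\fs]$ and $\mu([A,A'])=\pm\omega(X_A,X_{A'})$. At any point we can write $\mu=ww^*$ for some $w\in W$. Then $\mu|_\fs$ is represented by
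\[
ww^*-\frac{|w|^2}{\dim W}\mathrm{Id}\qquad\text{or}\qquad\tfrac12\big(ww^*-(jw)(jw)^*\big),
\]
where $j$ is the quaternionic structure. In both cases, the top eigenvalue and its eigenspace determine $ww^*$. Hence $\mu$ is invariant under deck transformations, and so is every $X_A$.
\end{proof}

\begin{corollary}\label{decomp}
Let $M$ be as above, and let $T\subset T_xM$ be a complex subspace with $\fh\subset\fu(T)$. There are orthogonal decompositions
\[
T=W_1\oplus\dots\oplus W_r\oplus V,\qquad \fh=\fu(W_1)\oplus\dots\oplus\fu(W_r)\oplus\fh',
\]
where $r\geq0$, $p_i=\dim W_i\geq2$, and $\fh'\subset\fu(V)$ has no standard ideal. If $v=\dim V$, then $\dim\fh'\leq\binom v2+1$.
\end{corollary}
\begin{proof}
If $\fh$ has a standard ideal, the corresponding space $W$ is $\fh$-invariant. By Proposition \ref{saturate}, $\fh=\fu(W)\oplus(\fh\cap\fu(W^\perp))$. Repeat with the second summand until no standard ideal is left. The estimate is Lemma \ref{linear}.
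\end{proof}

The next two results deal with the case where $V$ is a line and $\fh'=0$. In both, we allow $r=0$ and $\dim W_i=1$.

\begin{lemma}\label{bianchi}
Let $N$ be a simply connected K\"ahler manifold, homogeneous under a group of automorphisms which preserves a closed real $(1,1)$-form $\Omega$. Suppose that the isotropy algebra at $o$ is $\fh=\bigoplus\fu(W_i)$, where $T_oN=\bigoplus W_i\oplus V$ and $\dim V=1$. Then $N$ is symmetric and $\Omega$ is parallel. Moreover, there is a holomorphic Killing field which preserves $\Omega$, vanishes at $o$, and has derivative $J_V$ there.
\end{lemma}
\begin{proof}
Let $\Theta$ denote either $\Omega$ or the curvature tensor $R$. It is annihilated by $\fh$ and by $J$, hence by $J_V$. Given $\nu\in V$, averaging over the compact group $\prod U(W_i)$ yields a field $X$ of the action which commutes with $\fh$ and has $X(o)=\nu$. Then $(\nabla X)_o$ commutes with $\fh$, so it lies in $\fh\oplus\R J_V$ and annihilates $\Theta$. Since $\mathcal L_X\Theta=0$, we get $\nabla_\nu\Theta=0$.

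Take a unitary basis adapted to $W\oplus V$, where $W=\bigoplus W_i$. By the second Bianchi identity, $\nabla_aR_{b\bar cd\bar e}$ is symmetric in $a,b,d$. By invariance under $J_W$, a non-zero component has equally many barred and unbarred indices in $W$. So one of $a,b,d$ lies in $V$, and we can move it to the first position. Hence $\nabla R=0$. The same argument applies to $\nabla_a\Omega_{b\bar c}$, which is symmetric in $a,b$ because $d\Omega=0$. Finally, on a simply connected Hermitian symmetric space, a unitary map of $T_oN$ preserving $R$ and $\Omega$ extends to an automorphism preserving $\Omega$.
\end{proof}

Part of the next proof shows that $f$ is invariant. A general statement of this kind for cohomogeneity one appears in \cite{DST}. We do not use it, and give a different argument for the case at hand.

\begin{proposition}\label{critical}
If $G$ acts on a soliton with cohomogeneity one, then $\fh$ is not of the form $\bigoplus\fu(W_i)$ with mutually orthogonal $W_i$ and $\sum\dim W_i=n-2$.
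\end{proposition}
\begin{proof}
Suppose that it is. If $G$ preserves $f$, apply Lemma \ref{bianchi} to the manifold $N$ of Proposition \ref{structure}. It shows that $N$ is symmetric, $\Omega$ is parallel, and $\fa$ is strictly larger than $\fg/\R K$. This contradicts parts (ii) and (iii) of that proposition.

So $G$ does not preserve $f$. By Lemma \ref{basic}, $\lambda=0$ and $\nabla f$ has no zeros. By Lemma \ref{singular}, a normal geodesic from $x$ reaches a point $q$ whose orbit $O$ has a normal space $\mathcal N$ of real dimension at least two. Let $\nu\in\mathcal N$ be the unit tangent of the geodesic. The fields in $\fh$ vanish along the geodesic, so parallel transport gives $T_qM=\bigoplus W_i\oplus E$, where $E$ is the two-dimensional space annihilated by $\fh$. The vectors $\nabla f(q)$ and $K(q)$ are fixed by $G_q$, hence orthogonal to $\mathcal N$. Thus $E=\C\nabla f\oplus\C\nu$.

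\textit{Claim:} There is a non-zero central $Y\in\fg$ which vanishes on $O$, and $JY$ is normal to every orbit.

As $\mathcal N$ is $\fh$-invariant, it is the sum of $\mathcal N\cap\C\nu$ and some of the $W_i$. If $J\nu\notin\mathcal N$, the kernel of $\omega|_{\mathcal N}$ is the line $\R\nu$, which contradicts transitivity on the normal sphere. So $J\nu\in\mathcal N$, and some $A\in\fg_q$ has $A\nu=J\nu$. After averaging over $\prod U(W_i)$, we may assume that $A$ commutes with $\fh$. It then acts by a scalar on each $W_i$, and it annihilates $\nabla f$. Subtracting an element of $\fh$, we get $Y\in\fg_q$ with $(\nabla Y)_q=J_{\mathcal N}$.

The restriction of $Y$ to $O$ is a Killing field with zero one-jet at $q$, so it vanishes. Hence $O$ is totally geodesic and $\nabla Y$ is parallel along it. So at every point of $O$, $\nabla Y$ equals $J$ on the normal space and zero on the tangent space. This description is $G$-invariant, so $Y$ is central. For $X\in\fg$ we have $d(\omega(Y,X))=\iota_{[X,Y]}\omega=0$. Thus $\omega(Y,X)$ is constant, and it vanishes on $O$. The claim follows.

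Choose a principal point $y$ with $Y(y)\neq0$, and a constant $b$ such that $U=K-bY$ is orthogonal to $Y$ at $y$. The field $U$ is central, and $U(q)\neq0$. The functions $\varphi=g(U,Y)$, $|U|^2$ and $|Y|^2$ are $G$-invariant, so near $y$ we can write $\nabla|Y|^2=\sigma JY$. Since $U$ and $Y$ are commuting Killing fields,
\[
\nabla_YU=\nabla_UY=-\tfrac12\nabla\varphi,\qquad\nabla_YY=-\tfrac12\sigma JY.
\]
It follows that
\[
(JY)\varphi=-2g(\nabla_UY,JY)=2g(J\nabla_YY,U)=\sigma\varphi.
\]
So $\varphi=0$ near $y$. Then $\nabla_{JY}U=J\nabla_YU=0$, and $|U|$ is constant near $y$. For a Killing field commuting with $\nabla f$, Bochner's formula reads
\[
\tfrac12\Delta_f|U|^2=|\nabla U|^2-\lambda|U|^2.
\]
As $\lambda=0$, the field $U$ is parallel near $y$. This contradicts irreducibility.
\end{proof}

\section{The Possible Dimensions}\label{proofs}

\subsection{Examples}
We first record a test for irreducibility.

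\begin{lemma}\label{irred}
Consider a complete K\"ahler GRS with $n\geq2$. If the critical set of $f$ is a non-empty complex hypersurface and $\He f$ is non-degenerate somewhere, then the GRS is irreducible and non-trivial.
\end{lemma}
\begin{proof}
If the universal cover splits as a K\"ahler product, then $f=f_1+f_2$ by \eqref{grs}, and neither $f_i$ is constant. The critical set of $f_i$ is the zero set of a Killing field, so that of $f$ has real codimension at least four. This is a contradiction. If $g$ were Einstein, $\He f$ would be a constant multiple of $g$. It vanishes on the tangent spaces of the critical set, so it would be zero.
\end{proof}

\begin{proposition}\label{ex1}
Let $N$ be a contractible complete K\"ahler manifold of complex dimension $n-1\geq1$ whose Ricci eigenvalues are constant. There is a simply connected expanding soliton $M$ with $d(M)=1+\dim\aut(N)$.
\end{proposition}
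\begin{proof}
Rescale $\omega_0$ so that $\Omega=\rho_0+\omega_0$ is positive. This form is exact, so we can take $P=N\times\R/2\pi\mathbb Z$. With $I=(0,\infty)$, $\lambda=B=-1$ and $\kappa=1$, the system \eqref{ode} is solved by
\[
\alpha(s)=\frac{2e^{-s}}{\beta(s)}\int_0^s(1+\tau)\beta(\tau)e^\tau\,d\tau.
\]
We have $\alpha(0)=0$ and $\alpha'(0)=2$. If $d\log r=ds/\alpha$, then $s/r^2$ and $\alpha/r^2$ are smooth positive functions of $r^2$. So \eqref{ansatz} extends smoothly to $M=N\times\R^2$, with $r$ as the polar radius. Since $\beta$ is increasing, $0<\alpha\leq2(1+s)$. Together with $g_s\geq g_0$, this gives completeness.

The critical set of $f$ is $N\times\{0\}$, and $dd^cs=\alpha'ds\wedge\eta+\alpha\Omega$ is positive for small $s>0$. So Lemma \ref{irred} applies. By Lemma \ref{basic}, Killing fields are tangent to the critical set, which gives a map $\fg\to\aut(N)$. Its kernel is $\R K$, because the normal space is a complex line. It is onto by Lemma \ref{calc}(ii).
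\end{proof}

The second family comes from a theorem of Conlon and Deruelle \cite[Corollary B]{CD}, which we now state. Let $L$ be a negative line bundle over a compact K\"ahler manifold $D$, with $c_1(K_D\otimes L^*)>0$. Let $g_C$ be a K\"ahler cone metric on the complement of the zero section, whose radial field $r\partial_r$ is a positive multiple of the Euler field. Then $L$ carries a unique complete K\"ahler GRS with $\lambda=-1$, $\nabla f=-r\partial_r$, and
\begin{equation}\label{asym}
\big|(\nabla^{g_C})^j\big(g-g_C-\Rc(g_C)\big)\big|=O(r^{-4-j})\quad\text{for all }j\geq0.
\end{equation}

\begin{proposition}\label{ex2}
Let $(D,\sigma)$ be a simply connected compact K\"ahler manifold of complex dimension $n-1\geq1$, with $[\sigma/2\pi]$ integral. There is a simply connected expanding soliton $M$ with $d(M)=1+\dim\aut(D)$. Its cohomogeneity is one more than that of $D$.
\end{proposition}
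\begin{proof}
Replace $\sigma$ by a large multiple, and take a Hermitian line bundle $L$ with curvature form $-\sigma$ and $c_1(K_D\otimes L^*)>0$. Let $r$ be the fiber norm, $g_C$ the cone metric with K\"ahler form $\frac14dd^cr^2$, and $M=L$ the GRS above. The critical set of $f$ is the zero section, and $\He f=-g-\Rc$ is negative definite near infinity. So Lemma \ref{irred} applies.

Since $D$ is simply connected, each field in $\aut(D)$ lifts to an infinitesimal automorphism of the Hermitian bundle $L$. Its flow preserves $g_C$ and $r$, hence preserves $g$ by uniqueness. Conversely, by Lemma \ref{basic}, a Killing field of $g$ is holomorphic and commutes with the flow $\phi_t$ of $r\partial_r$. By \eqref{asym}, it preserves $g_C=\lim_{t\to\infty}e^{-2t}\phi_t^*g$, and therefore also $r$. So it descends to an element of $\aut(D)$. If that element is zero, the field is a multiple of the fiber rotation. Both assertions follow.
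\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be a soliton. Apply Corollary \ref{decomp} to $T=(\C\nabla f)^\perp$, so that $\sum p_i+v=n-1$. By \eqref{tangent}, the tangent space of the orbit contains $\R K\oplus\bigoplus W_i$. The orbit is not open, so its dimension is $1+2\sum p_i+\ell$ with $0\leq\ell\leq2v$. Therefore
\begin{equation}\label{count}
d(M)-1=\sum_{i=1}^rp_i(p_i+2)+e,\qquad e=\dim\fh'+\ell.
\end{equation}
It suffices to show that $e\in\A(v)$.

\textbf{Case 1:} $v=0$. Then $e=0$.

\textbf{Case 2:} $v\geq2$. Then $e\leq\binom v2+1+2v=\binom{v+2}2$, and Lemma \ref{greedy} applies.

\textbf{Case 3:} $v=1$. Here $\A(1)=\{0,1,3\}$. If $\fh'\neq0$, then $V$ is tangent to the orbit by \eqref{tangent}, and $e=3$. If $\fh'=0$, then $e=\ell$, and $\ell=2$ is excluded by Proposition \ref{critical}.

For the converse, take $p_i,v,e$ as in Definition \ref{defA} with $m=n-1$. Recall that $\aut$ of a simply connected complete K\"ahler manifold is the direct sum of the algebras of its de Rham factors \cite{Hano}. If $e\leq v$, apply Proposition \ref{ex2} to
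\begin{equation}\label{D}
D=\mathbb{CP}^{p_1}\times\dots\times\mathbb{CP}^{p_r}\times\Sigma_1\times\dots\times\Sigma_v.
\end{equation}
Here each $\Sigma_j$ is a two-sphere of area $2\pi$, whose isometry group has dimension one for $j\leq e$ and is finite for $j>e$. If $(v,e)=(2,5)$ or $(3,10)$, apply Proposition \ref{ex1}. Take for $N$ the product of complex hyperbolic spaces of dimensions $p_i$ with the Siegel--Jacobi plane or with the dual of $\mathbb Q^3$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Assume $d(M)>(n-1)^2+1$, and put $m=n-1$. By Lemma \ref{cohbound} the cohomogeneity is one, so $\dim\fh\geq(m-1)^2$. If $\fh$ annihilated a two-dimensional complex subspace $E$, then $\fh=\fu(E^\perp)$, contrary to Proposition \ref{critical}. So $\fh$ annihilates only $\C\nabla f$. The normal line lies in this space and is orthogonal to $K$, so it is spanned by $\nabla f$. Thus $G$ preserves $f$. Let $N$ be given by Proposition \ref{structure}. The algebra $\fh$ annihilates no non-zero vector of $T_oN$.

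We apply Corollary \ref{decomp}. If $2\leq p_1\leq m-2$, then $\dim\fh\leq(m-2)^2+4<(m-1)^2$, which is impossible. If $r=0$, then $(m-1)^2\leq\dim\fh\leq\binom m2+1$, so $m\leq3$. This leaves four possibilities:
\begin{enumerate}[label=(\alph*)]
\item $\fh=\fu(m)$;
\item $m\geq2$ and $\fh=\fu(m-1)\oplus\fu(1)$;
\item $m=3$, $\dim\fh=4$, and $\fh$ has no standard ideal;
\item $m=2$ and $\dim\fh=1$.
\end{enumerate}
In (c), the algebra is not abelian, so it is $\mathfrak{so}(3)\oplus\R J$, acting irreducibly.

In (a)--(c) we have $J\in\fh$, so the isotropy group contains $-\mathrm{Id}$. Hence $N$ is symmetric and $\Omega$ is parallel. By Proposition \ref{structure}, $M^\circ$ is given by \eqref{ansatz}, and $\fh$ is the whole isotropy algebra of $\fa$. In particular, $\fh$ contains the holonomy algebra of $N$. Together with Schur's lemma for $\Omega$, this gives (i) in case (a) and (ii) in case (b). In case (c), $N$ is not flat, since otherwise $\fh=\fu(3)$. So $N$ is irreducible, and we get (iii).

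In case (d), write $\fg/\R K=\fh\oplus\fm_a\oplus\fm_b$, where $\fh$ rotates the real planes $\fm_a,\fm_b$ with speeds $0<a\leq b$. Put $\fm=\fm_a\oplus\fm_b$. If $[\fm,\fm]\subset\fh$, then $N$ is symmetric and $\Omega$ is parallel. In that event $N$ is a space form or a product of two curves, so the isotropy algebra of $\fa$ has dimension at least two. This contradicts Proposition \ref{structure}.

The speeds on $\Lambda^2\fm$ are $0$ and $b\pm a$. So we must have $b=2a$ and $[\fm_b,\fm_a]=\fm_a$, while $[\fm_a,\fm_a]$ and $[\fm_b,\fm_b]$ lie in $\fh$. Then the subalgebra $\fh\oplus\fm_b$ acts faithfully on $\fm_a$, as $\mathfrak{sl}_2(\R)$. It centralizes $[\fm_a,\fm_a]\subset\fh$, which is therefore zero. Thus $\fg/\R K=\mathfrak{sl}_2(\R)\ltimes\R^2$, and $N$ is the Siegel--Jacobi plane. The isotropy circle has only one fixed point in $N$. The group $\pi_1(P)$ commutes with $\tilde G$, so it fixes that point and acts trivially on $N$. Proposition \ref{structure}(ii) gives (iv).

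Conversely, for the data (i)--(iv), $\dim\fa$ equals $n^2-1$, $n^2-2n+3$, $10$ and $5$, respectively. Lemma \ref{calc}(ii) gives $d(M)\geq1+\dim\fa>(n-1)^2+1$. By the first part, $G$ preserves $f$ and $d(M)=1+\dim\fa$.

It remains to consider $\lambda\geq0$. If $\lambda>0$, then $f$ is proper \cite{CZ}, so $P$ and $N$ are compact. Let $\lambda=0$, and normalize $B=1$. Then $\Sc=-\Delta f=-(\alpha\beta)'/\beta$. Hence $\alpha\beta$ is non-increasing, and \eqref{ode} gives $2\kappa=-\Sc-\alpha<0$. If $\inf I$ were finite, $\alpha$ would be bounded away from zero near it. A gradient line of $f$ would then reach the level $\inf I$ in finite length, at a point of $M^\circ$, which is absurd. So $\inf I=-\infty$. The positivity of all $\omega_s$ forces $\Omega\leq0$, and $\rho_0=\kappa\Omega\geq0$. This excludes (iv) and all factors of non-compact type. On a flat factor $\Omega$ would vanish, which Lemma \ref{calc}(iii) excludes.
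\end{proof}

\begin{proof}[Proof of Corollary \ref{coh}]
The bounds are Lemma \ref{cohbound}. For sharpness, take $D=\mathbb{CP}^{n-k-1}\times\Sigma_1\times\dots\times\Sigma_k$ as in \eqref{D}, with $e=0$, or with $e=1$ and $k\geq1$. Proposition \ref{ex2} gives $d(M)=(n-k)^2+e$ and $c=2k+1-e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{red}]
Let $M'$ be any simply connected complete analytic K\"ahler manifold of complex dimension $m$. We claim that $\dim\aut(M')\in\A(m)$. Corollary \ref{decomp}, applied to the whole tangent space, shows that $\dim\aut(M')$ equals the right side of \eqref{count}, again with $0\leq\ell\leq2v$. The three cases proceed as before. If $v=1$, $\fh'=0$ and $\ell=2$, then $M'$ is homogeneous, and Lemma \ref{bianchi} with $\Omega=0$ gives the contradiction.

Now write $M=M_1\times M'$, where $M_1$ is a non-Einstein de Rham factor of complex dimension $n_1$. It is a GRS \cite{PW}, and $\dim\aut(M_1)\in1+\A(n_1-1)$. For $n_1\geq2$ this is Theorem \ref{main}. For $n_1=1$ it holds because $K\neq0$ and the curvature is not constant. Since $\aut(M)=\aut(M_1)\oplus\aut(M')$, the last assertion of Lemma \ref{greedy} finishes the proof.
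\end{proof}

\section{Appendix}

\subsection{Convention}
We use $\omega=g(J\cdot,\cdot)$ and $\rho=\Rc(J\cdot,\cdot)$. For a function $u$, we put $d^cu=-du\circ J$, so that $dd^c=2i\partial\bar\partial$, and $\Delta_fu=\Delta u-g(\nabla f,\nabla u)$. Forms are not distinguished from their pullbacks.

\subsection{Subalgebras of the unitary algebra}

\begin{lemma}\label{linear}
If $\fh\subset\fu(v)$ has no standard ideal, then $\dim\fh\leq\binom v2+1$.
\end{lemma}
\begin{proof}
We first show that an irreducible semisimple $\fs\subset\su(u)$ which is not standard has $\dim\fs\leq\binom u2$. If $\fs$ is not simple, then $\C^u=\C^a\otimes\C^b$ with $a,b\geq2$, and $\dim\fs\leq a^2+b^2-2\leq\binom{ab}2$. If $\fs$ is simple, the bound follows from the known smallest dimensions of irreducible representations \cite{OV}.
\begin{itemize}
\item For $\fsp(k)$, $k\geq1$, a non-standard one has $u\geq2k+1$.
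\item For $\su(k)$, $k\geq3$, a non-standard one has $u\geq\max\{6,\binom k2\}$.
\item For $\mathfrak{so}(k)$, $k\geq7$, we have $u\geq k$.
\item For $G_2,F_4,E_6,E_7,E_8$, we have $u\geq7,26,27,56,248$, respectively.
\end{itemize}

Now split $\C^v$ into irreducible summands $V_1,\dots,V_l$ of dimensions $v_j$. The center of $\fh$ has dimension at most $l$. Let $\fs_j$ be the sum of the simple ideals acting non-trivially on $V_j$. If $\fs_j|_{V_j}$ is not standard, then $\dim\fs_j\leq\binom{v_j}2$.

If $\fs_j|_{V_j}$ is standard, then $\fs_j$ is simple, and by hypothesis it acts non-trivially on another summand $V_k$. Then $v_k\geq v_j$, so $\dim\fs_j\leq v_jv_k-1$. Assign such a pair $\{j,k\}$ to each ideal of this kind. Different ideals receive different pairs, because $\fs_k=\fs_j$ if $\fs_k|_{V_k}$ is also standard. Therefore
\[
\dim\fh\leq l+\sum_j\binom{v_j}2+\sum_{j<k}(v_jv_k-1)=\binom v2+l-\binom l2\leq\binom v2+1.\qedhere
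\]
\end{proof}

\subsection{Counting}

\begin{lemma}\label{greedy}
Put $t(v)=\binom{v+2}2$. If $v\geq2$, then $\A(v)$ contains every integer $0\leq e\leq t(v)$. Moreover, $\A(a)+\A(b)\subset\A(a+b)$ for all $a,b\geq0$.
\end{lemma}
\begin{proof}
We use induction on $v$. The case $e\leq2$ is clear. Otherwise, let $p\geq1$ be the largest integer with $p(p+2)\leq e$. Since $t(v)<v(v+2)$, we have $k:=v-p\geq1$. The remainder $e'=e-p(p+2)$ satisfies
\[
e'\leq2p+2,\qquad e'\leq t(p+k)-p(p+2)=t(k)+\tfrac12p(2k-1-p).
\]
If $p\geq2k-1$, the second bound gives $e'\leq t(k)$. If $p\leq2k-2$, the first gives
\[
e'\leq4k-2=t(k)-\tfrac12(k-2)(k-3)\leq t(k).
\]
For $k\geq2$ we conclude by induction. For $k=1$ we are done unless $e'=2$. In that case the second bound forces $p\leq2$, so $(v,e)=(2,5)$ or $(3,10)$. These are the two exceptional pairs in Definition \ref{defA}.

For the last assertion, consider two pairs $(v_1,e_1)$ and $(v_2,e_2)$ as in Definition \ref{defA}. There is nothing to prove if $v_1v_2=0$. Otherwise $e_1+e_2\leq t(v_1)+t(v_2)\leq t(v_1+v_2)$, and the first part applies.
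\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. M. Alexandrino and R. G. Bettiol, \emph{Lie groups and geometric aspects of isometric actions}, Springer, 2015.

\bibitem{Cao} H.-D. Cao, Existence of gradient K\"ahler-Ricci solitons, in \emph{Elliptic and parabolic methods in geometry}, A K Peters, 1996, 1--16.

\bibitem{CZ} H.-D. Cao and D. Zhou, On complete gradient shrinking Ricci solitons, \emph{J. Differential Geom.} 85 (2010), 175--185.

\bibitem{Chu} B.-Y. Chu, Symplectic homogeneous spaces, \emph{Trans. Amer. Math. Soc.} 197 (1974), 145--159.

\bibitem{CD} R. J. Conlon and A. Deruelle, Expanding K\"ahler-Ricci solitons coming out of K\"ahler cones, \emph{J. Differential Geom.} 115 (2020), 303--365.

\bibitem{DW} A. S. Dancer and M. Y. Wang, On Ricci solitons of cohomogeneity one, \emph{Ann. Global Anal. Geom.} 39 (2011), 259--292.

\bibitem{DST} H. T. Dung, C. Searle and H. Tran, K\"ahler-Ricci solitons with almost maximal symmetry, arXiv:2605.01557.

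\bibitem{DT} H. T. Dung and H. Tran, On isometry groups of gradient Ricci solitons, arXiv:2406.06997.

\bibitem{FIK} M. Feldman, T. Ilmanen and D. Knopf, Rotationally symmetric shrinking and expanding gradient K\"ahler-Ricci solitons, \emph{J. Differential Geom.} 65 (2003), 169--209.

\bibitem{GIK} J. A. Gifford, A. V. Isaev and S. G. Krantz, On the dimensions of the automorphism groups of hyperbolic Reinhardt domains, arXiv:math/9808071.

\bibitem{Hano} J. Hano, On affine transformations of a Riemannian manifold, \emph{Nagoya Math. J.} 9 (1955), 99--109.

\bibitem{HS} A. D. Hwang and M. A. Singer, A momentum construction for circle-invariant K\"ahler metrics, \emph{Trans. Amer. Math. Soc.} 354 (2002), 2285--2325.

\bibitem{Isaev} A. V. Isaev, Proper actions of high-dimensional groups on complex manifolds, arXiv:math/0610311.

\bibitem{IK} A. V. Isaev and N. G. Kruzhilin, Proper actions of Lie groups of dimension $n^2+1$ on $n$-dimensional complex manifolds, arXiv:0711.2098.

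\bibitem{Koiso} N. Koiso, On rotationally symmetric Hamilton's equation for K\"ahler-Einstein metrics, \emph{Adv. Stud. Pure Math.} 18 (1990), 327--337.

\bibitem{Kot} B. Kotschwar, A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow, \emph{Bull. Lond. Math. Soc.} 45 (2013), 153--158.

\bibitem{Lich} A. Lichnerowicz, Sur les groupes d'automorphismes de certaines vari\'et\'es k\"ahleriennes, \emph{C. R. Acad. Sci. Paris} 239 (1954), 1344--1346.

\bibitem{Mann} L. N. Mann, Gaps in the dimensions of transformation groups, \emph{Illinois J. Math.} 10 (1966), 532--546.

\bibitem{Molitor} M. Molitor, Gaussian distributions, Jacobi group and Siegel-Jacobi space, arXiv:1409.7917.

\bibitem{Nomizu} K. Nomizu, On local and global existence of Killing vector fields, \emph{Ann. of Math.} 72 (1960), 105--120.

\bibitem{OV} A. L. Onishchik and E. B. Vinberg, \emph{Lie groups and algebraic groups}, Springer, 1990.

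\bibitem{PW} P. Petersen and W. Wylie, On gradient Ricci solitons with symmetry, \emph{Proc. Amer. Math. Soc.} 137 (2009), 2085--2092.

\bibitem{Tanno} S. Tanno, The automorphism groups of almost contact Riemannian manifolds, \emph{Tohoku Math. J.} 21 (1969), 21--38.

\bibitem{Tran} H. Tran, K\"ahler gradient Ricci solitons with large symmetry, arXiv:2306.05787.

\bibitem{Tran2} H. Tran, A structure theory for steady K\"ahler--Ricci soliton surfaces, arXiv:2612.02051.

\bibitem{Wolf} J. A. Wolf, Homogeneity and bounded isometries in manifolds of negative curvature, \emph{Illinois J. Math.} 8 (1964), 14--18.

\bibitem{Zhang} Z.-H. Zhang, On the completeness of gradient Ricci solitons, \emph{Proc. Amer. Math. Soc.} 137 (2009), 2755--2759.

\end{thebibliography}

\end{document}
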